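\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The INLS equation above the ground state]{Scattering and soliton resolution above the ground state for the focusing INLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t+\Delta u+|x|^{-b}|u|^\alpha u=0$ in $H^1(\R^N)$, for $N\ge2$, $0<b<2$ and every intercritical power $\alpha$. Farah and Guzm\'an proved scattering for radial data below the mass-energy of the ground state $Q$. We cross this threshold. We give a scattering condition that allows larger mass-energy and needs neither symmetry nor finite variance. We show that, up to a level strictly above the threshold, a radial solution blows up in finite time, scatters, or is trapped near $Q$ (with a gradient bound assumed if $N=2$ and $\alpha>4$). If $N=2$, or if $\alpha\ge2$, every trapped radial solution splits in $H^1$ into a soliton and a free wave. No spectral hypothesis and no numerical computation is used.
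\end{abstract}
\maketitle

\section{Introduction}

We consider the Cauchy problem for the focusing inhomogeneous nonlinear Schr\"odinger (INLS) equation
\begin{equation}\label{INLS}
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^1(\R^N).
\end{equation}
The scaling $u\mapsto\lambda^{\kappa}u(\lambda^2t,\lambda x)$, with $\kappa=\frac{2-b}{\alpha}$, preserves the equation and the $\dot H^{s_c}$ norm, where $s_c=\frac N2-\kappa$. Throughout the paper
$$
N\ge2,\qquad 0<b<2,\qquad 0<s_c<1 .
$$
The last condition means that $N\alpha>4-2b>(N-2)\alpha$. By Genoud--Stuart \cite{GS}, the problem is locally well posed in $H^1$. If the forward lifespan $T_+$ is finite, then $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\to T_+$. The flow conserves
$$
M[u]=\int|u|^2dx,\qquad E[u]=\frac12\int|\nabla u|^2dx-\frac1{\alpha+2}\int|x|^{-b}|u|^{\alpha+2}dx .
$$
Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^{\alpha+1}=0$. It generates the solitons $e^{i\omega t}Q_\omega$, where $Q_\omega(x)=\omega^{\kappa/2}Q(\sqrt\omega\,x)$. With $\sigma=\frac{1-s_c}{s_c}$, define the scale invariant ratios
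$$
\cE(u)=\frac{E[u]M[u]^\sigma}{E[Q]M[Q]^\sigma},\qquad
\cG(u)=\frac{\|\nabla u\|_{L^2}^2M[u]^\sigma}{\|\nabla Q\|_{L^2}^2M[Q]^\sigma}.
$$

\begin{definition}
A solution scatters forward in time if $T_+=\infty$ and $\|u(t)-e^{it\Delta}\phi^+\|_{H^1}\to0$ as $t\to\infty$, for some $\phi^+\in H^1$. Backward scattering is defined likewise.
\end{definition}

Our starting point is the following result.

\begin{theorem}[Farah--Guzm\'an \cite{FG}]\label{TFG}
Let $b<\min\{N/3,1\}$, and let $\alpha<3-2b$ if $N=3$. If $u_0$ is radial, $\cE(u_0)<1$ and $\cG(u_0)<1$, then $u$ scatters in both time directions.
\end{theorem}

Campos \cite{Ca} enlarged the range of parameters. Miao--Murphy--Zheng \cite{MMZ} removed the symmetry for the $3D$ cubic equation, and Cardoso--Farah--Guzm\'an--Murphy \cite{CFGM} did so for $b<\min\{N/2,2\}$. The level $\cE=1$ of the $3D$ cubic equation was classified by Campos--Murphy \cite{CM} and Campos--Farah--Murphy \cite{CFM}. For $\cE>1$, Campos--Cardoso \cite{CC1} and Dinh--Keraani \cite{DK} gave criteria for data of finite variance, in terms of the variance and its derivative. When $b=0$, Nakanishi--Schlag \cite{NS} described all radial solutions of the $3D$ cubic equation slightly above the threshold. Their proof of convergence to a soliton uses spectral properties of the linearization that were verified with the help of a computer; see \cite{MS,CHS}.

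Our first result relaxes the energy condition of Theorem \ref{TFG}.

\begin{theorem}\label{T1}
There is $c_0>0$ such that, if $u_0\in H^1(\R^N)$ satisfies
$$
\cG(u_0)<1\qquad\text{and}\qquad \cE(u_0)\le1+c_0\big(1-\cG(u_0)\big)^2,
$$
then $u$ scatters in at least one time direction. It scatters in both if $\cE(u_0)<1$.
\end{theorem}

The point here is the case $\cE\ge1$. There one cannot ask for both directions, as the solution $Q^-$ of \cite{CM} shows. The next theorem lists everything that can happen in a given direction. By scaling we may assume $M[u_0]=M[Q]$. Put $D(u)=\inf_\theta\|u-e^{i\theta}Q\|_{H^1}$.

\begin{theorem}\label{T2}
Fix $\Gamma\ge1$. There are $\eps,C>0$ with the following property. Let $M[u_0]=M[Q]$ and $\cE(u_0)<1+\eps$, and assume that
\begin{equation}\label{H}\tag{H}
u_0\text{ is radial and }\alpha\le4,\quad\text{or}\quad\alpha\le\tfrac4N,\quad\text{or}\quad\cG(u(t))\le\Gamma\text{ on }[0,T_+).
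\end{equation}
Then exactly one of the following holds.
\begin{itemize}
\item[(i)] $T_+<\infty$.
\item[(ii)] $u$ scatters forward in time.
\item[(iii)] $u$ is trapped: $T_+=\infty$ and $\limsup_{t\to\infty}D(u(t))\le C(\cE(u_0)-1)_+^{1/2}$.
\end{itemize}
\end{theorem}

The condition $\alpha\le4$ is automatic for $N\ge3$. Our main result identifies the trapped solutions.

\begin{theorem}\label{T3}
Assume that $N=2$ or $\alpha\ge2$. If $\eps$ is small enough, then for every radial solution in case (iii) there are $\omega_+>0$, $\phi^+\in H^1$ and a real function $\theta$ such that
\begin{equation}\label{SR}
\lim_{t\to\infty}\big\|u(t)-e^{i\theta(t)}Q_{\omega_+}-e^{it\Delta}\phi^+\big\|_{H^1}=0 .
\end{equation}
The same holds without radial symmetry if, in addition,
\begin{equation}\label{NR}
N=2\text{ and }b>1,\qquad\text{or}\qquad 2(\alpha+1)(\alpha+2)(2-b)^2\le N^2\alpha^2 .
\end{equation}
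\end{theorem}

Theorem \ref{T3} covers the whole intercritical range in the plane, including arbitrarily small powers. It also covers the $3D$ cubic equation for all $0<b<1$, with no symmetry if $b\ge0.78$.

Two cases remain open. If $N\ge3$ and $\alpha<2$, we obtain \eqref{SR} only on the condition that the linearized operator has no internal mode and no threshold eigenvalue or resonance (Theorem \ref{AS}). The same applies to non-radial solutions when \eqref{NR} fails. Eigenvalues above the threshold are excluded for all parameters. Secondly, we do not know how to remove \eqref{H}.

The scheme of Theorem \ref{T2}, based on a one-pass theorem, is that of \cite{NS}. We replace their ejection lemma by a virial estimate of the kind used at the threshold in \cite{DR,CM}, with the weight of Dodson--Murphy \cite{DM} (see also \cite{CC2}). In place of a profile decomposition we use the observation, which goes back to Tao \cite{Tao}, that weak limits of a bounded solution carry no radiation. Internal modes are excluded by two weighted Poincar\'e inequalities, obtained by the method of Chen--Wang \cite{CW} with test functions built from $Q$. For embedded eigenvalues we extend the positivity argument of Perelman \cite{Pe} and Krieger--Schlag \cite{KS}. For $b=0$ their absence was recently proved by Kim \cite{Kim}, who also works with a fourth order equation for the gradient of the phase. Our treatment of the time dependent phase follows an idea of Beceanu \cite{Be}.

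The paper is arranged as follows. Section 2 fixes notation and gives the linear estimates. In Section 3 we prove the three theorems, assuming the technical results. Section 4 treats the ground state and the Cauchy problem, and Section 5 the virial estimates. Section 6 contains a rigidity theorem for the linearized equation, which is applied to trapped solutions in Section 7. An elementary inequality is checked in the Appendix.

\section{Notation and preliminaries}

\subsection{Some notation}
Constants may depend on $N,b,\alpha$. We write $r=|x|$, $\la f,g\ra=\operatorname{Re}\int f\bar g$, $\|f\|_{H^1}^2=\|\nabla f\|_{L^2}^2+\|f\|_{L^2}^2$ and $F(u)=r^{-b}|u|^\alpha u$. Set
$$
V=r^{-b}Q^\alpha,\qquad L_-=-\Delta+1-V,\qquad L_+=L_--\alpha V,\qquad \Lambda=\kappa+x\cdot\nabla .
$$
Direct computation gives $\la Q,\Lambda Q\ra=-s_cM[Q]$ and
\begin{equation}\label{alg}
L_-Q=0,\quad L_+Q=-\alpha VQ,\quad L_+\Lambda Q=-2Q,\quad L_-(r^2Q)=-4(\Lambda Q+s_cQ).
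\end{equation}

\subsection{Functional spaces}
Let $X=L^{\alpha+2}(r^{-b}dx)$ and $P(u)=\|u\|_X^{\alpha+2}$. Let $X^*$ be the dual of $X$ for the pairing $\la\cdot,\cdot\ra$. Since $b>0$, the embedding $H^1\subset X$ is compact. Put
$$
d=\frac{N\alpha+2b}{2(\alpha+2)},\qquad q=\frac2d,\qquad p=\frac{\alpha}{1-d}.
$$
From $0<s_c<1$ we get $d<1$ and $2<q<\min\{p,\alpha+2\}$. H\"older's inequality gives
\begin{equation}\label{hold}
\|r^{-b}|f|^\alpha g\|_{L^{q'}_tX^*}\le\|f\|_{L^p_tX}^\alpha\|g\|_{L^q_tX}.
\end{equation}
Let $B=r^{-b/2}e^{-\gamma r}$ with $\gamma=\frac14\min\{1,\alpha\}$. On the time interval $(0,T)$ we use the spaces
$$
S(T)=L^\infty_tL^2_x\cap L^q_tX\cap B^{-1}L^2_{t,x},\qquad S'(T)=L^1_tL^2_x+L^{q'}_tX^*+BL^2_{t,x}.
$$

\subsection{Basic estimates}
The function $Q$ is continuous, decreasing in $r$ and exponentially decaying \cite{GS}, and it is unique \cite{Ya,Ge}. Farah \cite{Fa} proved that $\|\nabla Q\|_{L^2}^2=dP(Q)$ and that $Q$ is an optimizer of
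\begin{equation}\label{GN}
\|f\|_X\le C_{GN}\|\nabla f\|_{L^2}^d\|f\|_{L^2}^{1-d}.
\end{equation}
By rearrangement and uniqueness, the optimizers are the functions $cQ(\lambda x)$.

Let $H=-\Delta+W$. Here $W=0$ if $N\ge3$, and $W$ is a fixed radial, nonnegative, nonzero $C_0^\infty$ function if $N=2$. In the latter case the spectrum of $H$ is purely absolutely continuous. Moreover zero is a regular point, that is, $H\psi=0$ has no nonzero bounded solution: $|\psi|^2$ would be bounded and subharmonic, hence constant, hence zero. Therefore, by Schlag \cite{Sc} and Erdo\u gan--Green \cite{EG}, for $N=2$,
\begin{equation}\label{2d}
\|e^{-itH}\|_{L^1\to L^\infty}\lesssim|t|^{-1},\qquad
\|l^{-1}e^{-itH}l^{-1}\|_{L^1\to L^\infty}\lesssim\frac1{|t|\log^2|t|}\quad(|t|>2),
\end{equation}
where $l=\log^2(2+r)$.

\begin{lemma}\label{Str}
(i) If $(i\partial_t+\Delta)\Psi=G$, then $\|\Psi\|_{L^\infty L^2\cap L^qX}\lesssim\|\Psi(t_0)\|_{L^2}+\|G\|_{L^{q'}X^*}$.

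(ii) For $t\ne0$ the operator $\mathcal K(t)=Be^{-itH}B$ is compact on $L^2$, and $\int_\R\|\mathcal K(t)\|dt<\infty$.

(iii) If $(i\partial_t-H)\Psi=G$, then $\|\Psi\|_{S(T)}\lesssim\|\Psi(0)\|_{L^2}+\|G\|_{S'(T)}$.

If the right side is finite on a half line, then $e^{-it\Delta}\Psi(t)$ in (i), and $e^{itH}\Psi(t)$ in (iii), converge in $L^2$ at its infinite end.
\end{lemma}
\begin{proof}
By rearrangement, the Lorentz space $L^{m,2}$ with $m=\frac{N(\alpha+2)}{N-b}$ embeds in $X$. Real interpolation of the dispersive estimate then shows that both groups map $X^*$ to $X$ with norm $O(|t|^{-d})$. The usual $TT^*$ argument gives (i), for both groups.

The operator $\mathcal K(t)$ is Hilbert--Schmidt, because $B\in L^2$ and $e^{-itH}$ has a bounded kernel. Its norm is integrable at infinity, by the bound $|t|^{-N/2}$ or by \eqref{2d}. Near $t=0$ we have $\|\mathcal K(t)\|\lesssim|t|^{-N/n}\|B\|_{L^n}^2$, and we take $N<n<2N/b$. This proves (ii).

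Part (ii) gives the retarded estimate from $BL^2_{t,x}$ to $B^{-1}L^2_{t,x}$ and, by $TT^*$, the bound $\|Be^{-itH}f\|_{L^2_{t,x}}\lesssim\|f\|_{L^2}$. As $q>2$, the mixed estimates follow from the Christ--Kiselev lemma \cite{CK}. The convergence follows from the duals of the homogeneous estimates.
\end{proof}

\section{Outline of the proof of the main theorems}

For $M[u]=M[Q]$ we write
$$
e=\cE(u)-1,\qquad\delta=1-\cG(u).
$$
Along a solution $e$ is constant and $\delta=\delta(t)$ is continuous. The next two propositions are proved in Section 5. The small constant $\delta_0$ is fixed in Lemmas \ref{mod} and \ref{vir}, and \eqref{H} refers to the time interval under consideration.

\begin{proposition}[No return]\label{P1}
There are $\delta_1\in(0,\delta_0)$ and $C_1\ge1$, depending on $\Gamma$, with the following property. Let $u$ be a solution on $[t_1,t_2]$ with $M[u]=M[Q]$ that satisfies \eqref{H}. Let $0<\mu\le\delta_1$ and $e\le\mu^2$. If $|\delta|\ge\mu$ on $[t_1,t_2]$, with equality at both ends, then $|\delta|\le C_1\mu$ on $[t_1,t_2]$.
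\end{proposition}

\begin{proposition}[Solutions that stay away from $Q$]\label{P2}
Let $M[u]=M[Q]$, $0<\mu\le\delta_0$ and $e\le\mu^2$. If $\delta\ge\mu$ on $[t_0,T_+)$, then $u$ scatters forward in time. If $\delta\le-\mu$ on $[t_0,T_+)$ and \eqref{H} holds, then $T_+<\infty$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
We may assume $M[u_0]=M[Q]$. Take $\Gamma=1$, $\sqrt{c_0}=\min\{\delta_1,\frac1{2C_1}\}$ and $\mu=\sqrt{c_0}\,\delta(0)$. Then $e\le\mu^2$ and $\delta(0)>C_1\mu$. By Proposition \ref{P1}, $\delta$ cannot reach the value $\mu$ both at a positive and at a negative time. So Proposition \ref{P2} applies in one direction. If $e<0$, Lemma \ref{mod} shows that $|\delta|\ge\min\{\delta_0,c|e|^{1/2}\}$ at all times, and Proposition \ref{P2} applies in both directions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $\eps\le\delta_1^2$. If $\liminf_{t\to T_+}|\delta(t)|>\sqrt{e_+}$, Proposition \ref{P2} gives (i) or (ii). Otherwise $T_+=\infty$, and for each $\mu\in(\sqrt{e_+},\delta_1]$ we have $|\delta|\le\mu$ at arbitrarily large times. Proposition \ref{P1} gives $|\delta|\le C_1\mu$ from the first such time on. Now (iii) follows from Lemma \ref{mod}. For small $\eps$, cases (ii) and (iii) exclude each other, since $\|u(t)\|_X\to0$ in case (ii).
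\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
After a time translation, $D(u(t))\le2C\sqrt\eps$ for all $t\ge0$. We apply Theorem \ref{AS}, whose hypothesis holds by Theorem \ref{rig} (iii) and (iv).
\end{proof}

\section{Energy bounds and the Cauchy problem}

\subsection{The ground state}
A dot denotes the derivative in $s=\log r$. Put
$$
h=\tfrac{N-2}2,\qquad w=r^hQ,\qquad y=-\frac{rQ'}{Q},\qquad z=\dot y,\qquad U=r^2V .
$$
Then $\kappa-h=1-s_c$ and $\dot w=(h-y)w$, and the equation for $Q$ gives
\begin{equation}\label{ode}
z=y^2-2hy-r^2+U,\quad \dot U=\alpha(\kappa-y)U,\quad \dot z=2(y-h)z-2r^2+\alpha(\kappa-y)U .
\end{equation}
Integrating the equation from the origin, we find $y\sim\frac{Q(0)^\alpha}{N-b}r^{2-b}$ and $z/y\to2-b$ as $r\to0$. As $r\to\infty$, $V$ is exponentially small, so $w$ is asymptotic to a multiple of the Bessel function $K_h$. Hence $y=r+h+\frac12+O(r^{-1})$ and $z=r+O(1)$.

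\begin{lemma}\label{gs}
We have $\frac{\alpha}{\alpha+2}U<z\le2y$ and $U\le\frac12(\alpha+2)\kappa^2$. If $N=2$ and $b>1$, then $U\le\frac12\alpha\kappa^2$.
\end{lemma}
\begin{proof}
The Pohozaev function $J=w^2(z-\frac\alpha{\alpha+2}U)$ vanishes at $s=\pm\infty$, and
$$
\dot J=2w^2r^2\Big(\frac{\alpha(1-s_c)}{\alpha+2}V-1\Big).
$$
Since $V$ decreases from $\infty$ to $0$, $J$ first increases and then decreases. So $J>0$. In particular $y$ increases from $0$ to $\infty$.

By \eqref{ode}, $\Xi=z/y$ satisfies
\begin{equation}\label{Xi}
\frac{\dot\Xi}{y}=2(\Xi-1)-\frac{(\Xi-2)(\Xi+2h)}y-\Big(\alpha+\frac by\Big)\frac Uy .
\end{equation}
Its limits at $\mp\infty$ are $2-b$ and $1$. Suppose it has a maximum larger than $2$. At that point the logarithmic derivative of $U/y$ is $2-b-\alpha y-\Xi<0$. Differentiating \eqref{Xi} then gives $\ddot\Xi>0$, which is impossible. So $z\le2y$.

The function $U$ is largest where $y=\kappa$. For $y\le\kappa$ we have $\frac{dU}{dy}=\alpha(\kappa-y)\frac Uz\le(\alpha+2)(\kappa-y)$, and integration gives the first bound on $U$.

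Let $N=2$ and $b>1$. Then $y/r>1$ for small and for large $r$. At a minimum of $y/r$ with $y\le r$ we would have $\Xi=1$, $\dot\Xi\ge0$ and $U=z+r^2-y^2\ge y$. But then \eqref{Xi} gives $\dot\Xi\le1-b<0$. Hence $y>r$, so $z\ge U$, and $\frac{dU}{dy}\le\alpha(\kappa-y)$ for $y\le\kappa$.
\end{proof}

For radial $f=Q\vartheta\in H^1$ we have, omitting from now on the area of the unit sphere,
$$
\|f\|_{L^2}^2=\int w^2r^2\vartheta^2ds,\qquad\la Vf,f\ra=\int w^2U\vartheta^2ds,\qquad\la L_-f,f\ra=\int w^2\dot\vartheta^2ds .
$$
The next lemma is a form of the spectral gap estimate of \cite{CW}.

\begin{lemma}\label{CWl}
Let $\nu,j$ be smooth positive functions on $\R$, with $\nu\in L^1$ and $j(\pm\infty)=0$. Suppose that $\psi=-\dot j/\nu$ satisfies $\dot\psi>0$. If $\int\vartheta\nu=0$, then $\int\vartheta^2\nu\le\int\dot\vartheta^2j/\dot\psi$.
\end{lemma}
\begin{proof}
Let $|\nu|=\int\nu$. Then $|\nu|\int\vartheta^2\nu=\iint_{s<s'}(\vartheta(s')-\vartheta(s))^2\nu(s)\nu(s')$. The square is at most $(\psi(s')-\psi(s))\int_s^{s'}\dot\vartheta^2/\dot\psi$. Now use Fubini's theorem and the identity $\iint_{s<t<s'}(\psi(s')-\psi(s))\nu(s)\nu(s')=|\nu|j(t)$.
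\end{proof}

\begin{proposition}\label{gap}
Let $f,g\in H^1$ be real.

(i) If $f\perp VQ$, then $\la L_+f,f\ra\gtrsim\|f\|_{H^1}^2$. If $g\perp Q$, then $\la L_-g,g\ra\gtrsim\|g\|_{H^1}^2$.

(ii) Let $N=2$ or $\alpha\ge2$. There is a continuous function $m(s)>1$ such that, for radial $f\perp\{Q,VQ\}$ and radial $g=Qk\perp Q$,
$$
\la L_+f,f\ra\ge\|f\|_{L^2}^2,\qquad\la L_-g,g\ra\ge\|g\|_{L^2}^2+\int\Big(1-\frac1m\Big)w^2\dot k^2ds .
$$
\end{proposition}
\begin{proof}
(i) Apply Lemma \ref{CWl} with $\nu=w^2U$ and $j=w^2z$. By \eqref{ode}, $\psi=2/V+\alpha(y-\kappa)$ and $\dot\psi=2(b+\alpha y)/V+\alpha z$. For radial $f=Q\vartheta\perp VQ$ we obtain
\begin{equation}\label{PV}
\la L_+f,f\ra\ge\int\frac{w^2\dot\vartheta^2}{m_0}\,ds,\qquad m_0=1+\frac{\alpha zV}{2(b+\alpha y)}.
\end{equation}
Next, differentiating the equation for $Q$ gives $(L_++\frac{N-1}{r^2})(-Q')=\frac{bV}{y}(-Q')$, and $-Q'>0$. Hence $\la L_+f,f\ra\ge\int\frac{bV}yf^2$ for $f$ orthogonal to the radial functions. So $L_+$ is positive on $(VQ)^\perp$. Also $L_-$ is positive on $Q^\perp$. Since $V:H^1\to H^{-1}$ is compact, positivity implies coercivity.

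(ii) Apply Lemma \ref{CWl} with $\nu=w^2r^2$ and $j=w^2ye^{AI}/Q$, where $I=\int_{-\infty}^sU$ is bounded and $A\ge0$ is a constant. Using \eqref{ode} we find $\psi=e^{AI}(1-V-AVy)/Q$ and $\dot\psi=mj/w^2$, where $m=m_0+V\Phi$ and
\begin{equation}\label{Phi}
\Phi=\alpha-1+\frac by+A\Big(b+\alpha y-2h-\frac{2z}y-AU\Big)-\frac{\alpha z}{2(b+\alpha y)} .
\end{equation}
If $\alpha\ge2$, take $A=0$. Then $\Phi\ge0$, because $z\le2y$. If $N=2$ and $\alpha<2$, the Appendix provides $A$ with $\Phi\ge0$. Thus $m\ge m_0>1$, and $\|Q\vartheta\|_{L^2}^2\le\int w^2\dot\vartheta^2/m$ whenever $Q\vartheta\perp Q$. Together with \eqref{PV}, this gives both inequalities.
\end{proof}

\begin{lemma}\label{mod}
There is $\delta_0\in(0,\frac12)$ with the following property. If $M[u]=M[Q]$, $|\delta|\le\delta_0$ and $e\le\delta_0^2$, then $u=e^{i\theta}(Q+v)$ with
$$
|e|\lesssim\|v\|_{H^1}^2\lesssim\delta^2+e_+,\qquad 2\la v,VQ\ra=-\delta\|\nabla Q\|_{L^2}^2-\|v\|_{H^1}^2 .
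$$
\end{lemma}
\begin{proof}
Take a sequence $u_n$ with $\delta_n\to0$ and $\limsup e_n\le0$. Then $\liminf P(u_n)\ge P(Q)$. By compactness and \eqref{GN}, any weak limit is an optimizer with the same mass and kinetic energy as $Q$. Hence $D(u_n)\to0$. So $D(u)$ is small if $\delta_0$ is small.

Choose $\theta=\arg\int uQ$. Then $v=v_1+iv_2$ is small and $v_2\perp Q$. The identity follows by expanding $\|Q+v\|_{H^1}^2$. The functional $2E+M$ is $C^2$ on $H^1$, so
$$
2E[Q]\,e=\la L_+v_1,v_1\ra+\la L_-v_2,v_2\ra+o(\|v\|_{H^1}^2).
$$
The right side is $O(\|v\|_{H^1}^2)$. By Proposition \ref{gap} (i) it is at least $c\|v\|_{H^1}^2-C\la v,VQ\ra^2$.
\end{proof}

\subsection{Scattering criteria}
Lemma \ref{Str} (i), \eqref{hold} and a subdivision in time show that two solutions in $L^\infty_tH^1\cap L^p_tX$ satisfy
\begin{equation}\label{lip}
\|u_1-u_2\|_{L^\infty_tL^2_x}\le C\big(\|u_1\|_{L^pX},\|u_2\|_{L^pX}\big)\|u_1(t_0)-u_2(t_0)\|_{L^2}.
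\end{equation}
We never differentiate $F(u)$ in space. Convergence in $H^1$ comes instead from differences in time.

\begin{lemma}\label{tight}
Let $u$ be a solution bounded in $H^1$ on $[0,\infty)$. Suppose that, for small $\tau>0$,
$$
\sup_{t\ge0}\|u(t+\tau)-u(t)\|_{L^2}\lesssim\|u(\tau)-u(0)\|_{L^2}+\tau .
$$
Then $\sup_{t\ge0}\int_{|\xi|>R}|\xi|^2|\hat u(t,\xi)|^2d\xi\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{Str} (i), $\|u(t+\tau)-e^{i\tau\Delta}u(t)\|_{L^2}\lesssim\tau^{1-d/2}$. Hence
$$
\|(e^{i\tau\Delta}-1)u(t)\|_{L^2}^2\lesssim\|(e^{i\tau\Delta}-1)u_0\|_{L^2}^2+\tau^{2-d}.
$$
Integrate against $\tau^{-2}d\tau$ over $(0,R^{-2})$. The claim follows, because $d<1$ and $\int_0^{R^{-2}}|e^{-i\tau|\xi|^2}-1|^2\tau^{-2}d\tau\approx|\xi|^2\min\{1,|\xi|^2/R^2\}$.
\end{proof}

\begin{lemma}\label{small}
For each $M_0$ there is $\eta>0$ with the following property. If a solution satisfies $\|u(t)\|_{H^1}\le M_0$ and $\|u(t)\|_X\le\eta$ on a half line, then it scatters in that direction.
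\end{lemma}
\begin{proof}
On compact subintervals, $\|u\|_{L^qX}\lesssim M_0+\eta^{\alpha(1-q/p)}\|u\|_{L^qX}^{1+\alpha q/p}$. By continuity, $u\in L^qX\cap L^pX$ on the half line. So $e^{-it\Delta}u(t)$ converges in $L^2$. By \eqref{lip}, applied to $u$ and $u(\cdot+\tau)$, and by Lemma \ref{tight}, it converges in $H^1$.
\end{proof}

\begin{lemma}\label{refocus}
Let $u_n$ be solutions on $[0,T_n]$, uniformly bounded in $H^1$, such that $u_n(0)$ converges in $L^2$. If $\min_{[0,T_n]}\|u_n\|_X\to0$, then $\|u_n(T_n)\|_X\to0$.
\end{lemma}
\begin{proof}
The $u_n$ are uniformly Lipschitz in $H^{-1}$, hence equicontinuous in $X$. So their time translates converge along subsequences to solutions, weakly in $H^1$ and locally uniformly in $X$.

Suppose the lemma fails. Then, along a subsequence, there are $\eta>0$, as small as Lemma \ref{small} requires, and times $s_n<t_n$ such that
$$
\|u_n(s_n)\|_X\to0,\qquad\|u_n\|_X\le\eta\ \text{ on }[s_n,t_n],\qquad\|u_n(t_n)\|_X=\eta .
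$$
Any limit of $u_n(s_n+\cdot)$ has zero data, and so vanishes by \eqref{lip}. Therefore $t_n-s_n\to\infty$. A limit $v$ of $v_n=u_n(t_n+\cdot)$ is then a nonzero solution on $(-\infty,0]$, and it scatters backward by Lemma \ref{small}.

Let $\hat\phi\in C_0^\infty(\R^N\setminus\{0\})$. For $f$ bounded in $H^1$ and $|t|\ge1$ we claim that
$$
\Big|\int F(f)\,\overline{e^{it\Delta}\phi}\,\Big|\lesssim|t|^{-\beta},\qquad\beta=b+\tfrac N2\min\{1,\alpha\}>1 .
$$
Indeed, on $|x|\le c|t|$ the free wave decays faster than any power of $t$. On the complement $r^{-b}\lesssim|t|^{-b}$, and we put the free wave in $L^\infty$ if $\alpha\ge1$ and in $L^{2/(1-\alpha)}$ if $\alpha<1$. Duhamel's formula now gives, for $t\le-1$,
$$
|\la v_n(t),e^{it\Delta}\phi\ra|\le|\la u_n(0),e^{-it_n\Delta}\phi\ra|+C|t|^{1-\beta}.
$$
The first term on the right tends to zero. Hence $e^{-it\Delta}v(t)\rightharpoonup0$ as $t\to-\infty$. So $v$ has zero mass, a contradiction.
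\end{proof}

\section{Virial estimates}

Let $\varphi$ be smooth and radial, with $\varphi=r^2/2$ for $r\le1$, $0\le\varphi''\le1$, and $\varphi''=0$ for $r\ge2$. For $R\ge1$ put $\varphi_R=R^2\varphi(\cdot/R)$ and $Z_R(u)=\operatorname{Im}\int\bar u\,\nabla\varphi_R\cdot\nabla u$. The localized virial identity (see \cite[Section 7]{FG}) reads $\frac d{dt}Z_R(u)=2K_R(u)$, where
$$
K_R(u)=\int\nabla^2\varphi_R(\nabla u,\nabla\bar u)-\frac14\int\Delta^2\varphi_R|u|^2-\int\frac{\alpha\Delta\varphi_R+2b\varphi_R'/r}{2(\alpha+2)}\,r^{-b}|u|^{\alpha+2}.
$$
It holds for $H^1$ solutions, by regularization of the data and of $r^{-b}$. Both $Z_R$ and $K_R$ vanish at $e^{i\theta}Q$. Let $K(u)=\|\nabla u\|_{L^2}^2-dP(u)$. Since $K(Q)=0$, for $M[u]=M[Q]$ we have
\begin{equation}\label{K}
K(u)=k_0(e+\delta),\qquad k_0=d(\alpha+2)E[Q]>0 .
\end{equation}

\begin{lemma}\label{vir}
If $\delta_0$ is small enough, then for every $\eta>0$ and $\Gamma\ge1$ there are $R,c>0$ such that
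$$
\operatorname{sign}(\delta)\,K_R(u)\ge c|\delta|
$$
whenever $M[u]=M[Q]$, $e\le\min\{\delta^2,\delta_0^2\}$, $\|u\|_X\ge\eta$ and $u$ satisfies \eqref{H}.
\end{lemma}
\begin{proof}
{\bf Case $|\delta|\le\delta_0$.} Lemma \ref{mod} gives $\|v\|_{H^1}\lesssim|\delta|$ and $|e|\lesssim\delta^2$. The functional $K_R-K$ vanishes at $Q$, and it is an integral over $r\ge R$ with bounded coefficients. Hence $|K_R(u)-K(u)|\lesssim(o(1)+\delta_0)|\delta|$ as $R\to\infty$, and \eqref{K} gives the claim.

{\bf Case $\delta\le-\delta_0$.} Here $K(u)\le k_0\delta/2$ and $1\lesssim\|\nabla u\|_{L^2}^2\lesssim|\delta|/\delta_0$. Since $\nabla^2\varphi_R\le\mathrm{Id}$,
$$
K_R(u)\le K(u)+CR^{-2}+CR^{-b}\int_{r\ge1}|u|^{\alpha+2}.
$$
The integral is $O(\|\nabla u\|_{L^2}^{N\alpha/2})$. For radial $u$ it is $O(\|\nabla u\|_{L^2}^{\alpha/2})$, by the radial Sobolev inequality. Under \eqref{H} it is therefore $O(\|\nabla u\|_{L^2}^2)$, and we take $R$ large.

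{\bf Case $\delta\ge\delta_0$.} Let $0\le\chi\le1$ be a cutoff at scale $R$, equal to $1$ for $r\le R/2$ and to $0$ for $r\ge R$. Then $\|\nabla(\chi u)\|_{L^2}^2=\int\chi^2|\nabla u|^2+O(R^{-2})$ and $P(u)=P(\chi u)+O(R^{-b})$. As $\varphi_R$ is convex, $K_R(u)\ge K(\chi u)-CR^{-b}$. For large $R$ we have $\|\nabla(\chi u)\|_{L^2}^2\le(1-\frac{\delta_0}2)\|\nabla Q\|_{L^2}^2$, so \eqref{GN} gives $K(\chi u)\gtrsim\delta_0P(\chi u)$. Thus $K_R(u)\gtrsim\delta_0\eta^{\alpha+2}$ for large $R$. This suffices because $\delta\le1$.
\end{proof}

Note that, for $\delta_0$ small, the conditions $\delta<0$ and $e\le\delta_0^2$ imply $P(u)\ge P(Q)/2$.

\begin{proof}[\bf Proof of Proposition \ref{P1}]
The sign of $\delta$ is constant on $[t_1,t_2]$. If $\delta_1$ is small, then $\|u\|_X\ge\eta$ on this interval, with $\eta>0$ independent of $u$ and $\mu$. For $\delta<0$ this was just noted. If it failed for $\delta>0$, there would be solutions $u_n$ with $\mu_n\to0$ and $\min\|u_n\|_X\to0$. By Lemma \ref{mod}, $D(u_n)\to0$ at both ends, which contradicts Lemma \ref{refocus}. Lemmas \ref{vir} and \ref{mod} now give
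\begin{equation}\label{intd}
\int_{t_1}^{t_2}|\delta|\,dt\lesssim|Z_R(u(t_1))|+|Z_R(u(t_2))|\lesssim\mu .
\end{equation}

Fix a real $\xi\in C_0^\infty$ close to $VQ$ in $H^{-1}$, and put $n(u)=|\int u\xi|^2-(\int Q\xi)^2$. While $|\delta|\le\delta_0$ we have $n=2\la Q,\xi\ra\la v,\xi\ra+O(\delta^2)$. So $|n|\approx|\delta|$ by Lemma \ref{mod}, if $\delta_0$ is small. By \eqref{INLS}, $\frac d{dt}n(u)$ is a locally Lipschitz function of $u\in H^1$ that vanishes at $e^{i\theta}Q$. It is therefore $O(|\delta|)$. By \eqref{intd}, $|\delta(t)|\le C_1\mu$ as long as $|\delta|\le\delta_0$ on $[t_1,t]$. We decrease $\delta_1$ so that $C_1\delta_1<\delta_0$, and conclude by continuity.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P2}]
If $\delta\ge\mu$, then $u$ is global and bounded in $H^1$, so $Z_R(u)$ is bounded for each $R$. By Lemma \ref{vir} this forces $\inf_{t\ge t_0}\|u(t)\|_X=0$. Lemma \ref{refocus}, with $u_n=u(t_0+\cdot)$, gives $\|u(t)\|_X\to0$. Then $u$ scatters by Lemma \ref{small}.

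If $\delta\le-\mu$, then $1+Z_R^2\lesssim R^2\|\nabla u\|_{L^2}^2\lesssim R^2|\delta|/\mu$. Lemma \ref{vir} gives $\frac d{dt}Z_R\le-c(1+Z_R^2)$, which cannot hold on a half line.
\end{proof}

\section{Rigidity for the linearized equation}

\begin{definition}
Let $\lambda\ge0$, and let $Y_\ell$ be a real spherical harmonic of degree $\ell$. A $\lambda$-mode is a nonzero real $H^1_{loc}$ solution of
\begin{equation}\label{mode}
L_+f=\lambda g,\qquad L_-g=\lambda f,
\end{equation}
such that $f$ and $g$ are radial multiples of $Y_\ell$, and both equal $ar^{2-N-\ell}Y_\ell$ at infinity, up to terms that decay exponentially with their gradients. The constant $a$ must vanish unless $\lambda=1$.
\end{definition}

\begin{theorem}[Rigidity]\label{rig}
\begin{itemize}
\item[(i)] The $0$-modes are the multiples of $(0,Q)$.
\item[(ii)] There is no mode with $\lambda>1$.
\item[(iii)] If $N=2$ or $\alpha\ge2$, there is no mode with $0<\lambda\le1$ and $\ell=0$.
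\item[(iv)] If \eqref{NR} holds, there is no mode with $0<\lambda\le1$ and $\ell\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $L_+f=0$, then $f\perp VQ$ by \eqref{alg}. Now use Proposition \ref{gap} (i).

(ii) Let $\lambda_*=\sqrt{1+\lambda}$. At infinity the radial system has characteristic exponents $\pm i\sqrt{\lambda-1}$ and $\pm\lambda_*$. By Levinson's theorem, after multiplication by a constant, the radial profiles satisfy
\begin{equation}\label{lev}
(f,g)=r^{-\frac{N-1}2}e^{-\lambda_*r}\big((1,-1)+o(1)\big),
\end{equation}
and this formula can be differentiated.

Let $\ell\ge1$, and let $(r_0,\infty)$ be the largest interval on which $f>0>g$. If $r_0=0$ or $f(r_0)=0$, the form of $L_+$ is negative at $f1_{r>r_0}$. If $g(r_0)=0$, the form of $L_-$ is negative at $g1_{r>r_0}$. Both contradict Proposition \ref{gap} (i).

Let $\ell=0$. Put $Y=2y-N$ and
$$
\cL=-w^{-2}\partial_sw^2\partial_s=-\partial_s^2+(Y+2)\partial_s,\qquad\cA=\cL+6z-2Y-\alpha U .
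$$
By \eqref{ode}, $\dot Y=2z$ and $\cL Y=4r^2+\alpha U(Y+2s_c)$. For a smooth function $\eta$, set $\zeta=\dot\eta$ and $\mathcal R[\eta]=(\cL-\alpha U)(Y\eta-\zeta)$. The product rule gives
\begin{equation}\label{id1}
\mathcal R[\eta]=(4r^2+2s_c\alpha U)\eta-Y\dot\zeta+(Y^2+2z)\zeta-\cA\zeta
\end{equation}
and
$$
(4r^2+2s_c\alpha U)\zeta+(\partial_s-2)\big[-Y\dot\zeta+(Y^2+2z)\zeta\big]=Y\cA\zeta .
$$
Applying $\partial_s-2$ to \eqref{id1}, we obtain
\begin{equation}\label{id2}
\partial_s(w^2\cA\zeta)=-w^2\big[(\partial_s-2)\mathcal R[\eta]+2s_c\alpha(b+\alpha y)U\eta\big].
\end{equation}

{\it Claim.} Let $\eta_0=(wr)^{-2}\int_{-\infty}^sw^2r^2$ and $\zeta_0=\dot\eta_0$. Then $\zeta_0>0$ and $\cA\zeta_0>0$.

We have $\zeta_0=1+Y\eta_0$ and $\partial_s(w^2r^2\zeta_0)=2w^2r^2z\eta_0>0$. As $w^2r^2\zeta_0$ vanishes at $-\infty$, we get $\zeta_0>0$. Since $\mathcal R[\eta_0]=\alpha U$, \eqref{id1} and \eqref{id2} give
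$$
\cA\zeta_0=(4r^2+2s_c\alpha U)\eta_0+2z-\alpha U,\qquad\partial_s(w^2\cA\zeta_0)=\alpha w^2(b+\alpha y)U(1-2s_c\eta_0).
$$
So $w^2\cA\zeta_0$ tends to $0$ at $-\infty$ and to a positive number at $+\infty$. Its derivative can change sign only from positive to negative. This proves the Claim.

Now write $f=Q\vartheta$, $g=Qk$ and $\eta=\dot k/r^2$. Then \eqref{mode} becomes $\lambda\vartheta=Y\eta-\zeta$ and $\mathcal R[\eta]=\lambda^2r^2k$. Hence
\begin{equation}\label{id3}
\partial_s(w^2\cA\zeta)=-w^2\big[\lambda^2r^4+2s_c\alpha(b+\alpha y)U\big]\eta .
\end{equation}
The bracket is positive because $s_c>0$. By \eqref{lev}, the functions $\eta,\zeta,\dot\zeta,\cA\zeta$ decay exponentially in $r$, and $\zeta\sim-(\lambda_*-1)^2\vartheta<0$ at infinity.

Let $(s_0,\infty)$ be the largest interval on which $\zeta<0$. There $\eta>0$, and so $\cA\zeta>0$ by \eqref{id3}. The Wronskian $w^2(\dot\zeta_0\zeta-\zeta_0\dot\zeta)$ vanishes at $+\infty$. On $(s_0,\infty)$ its derivative $w^2(\zeta_0\cA\zeta-\zeta\cA\zeta_0)$ is positive, so the Wronskian is negative. Thus $-\zeta/\zeta_0$ is positive and decreasing on $(s_0,\infty)$, which forces $s_0=-\infty$. We conclude that $\dot k>0$ everywhere.

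On the other hand, \eqref{alg} and \eqref{mode} give, in turn, $\la f,Q\ra=0$, $\la g,\Lambda Q\ra=0$ and
$$
\lambda^2\la f,r^2Q\ra=-4s_c\lambda\la g,Q\ra=4s_c\alpha\la f,VQ\ra .
$$
The function $\Omega=\lambda^2r^2-4s_c\alpha V$ is increasing, so
$$
0=\lambda\la f,\Omega Q\ra=\int w^2\dot k\,\dot\Omega\,ds>0 .
$$
There is no boundary term at the origin, since $r^{-b}|w^2\dot k|\lesssim\int_{|x|<r}|x|^{-b}|f|\to0$. This contradiction proves (ii).

(iii) Let $\mathcal H(f,g)=\la L_+f,f\ra+\la L_-g,g\ra-2\lambda\la f,g\ra$. Choose radial cutoffs $\chi_n$, equal to $1$ on $r\le n$, with $\|r^{2-N}\nabla\chi_n\|_{L^2}\to0$. They are logarithmic if $N=2$. For any mode,
\begin{equation}\label{ims}
\mathcal H(\chi_nf,\chi_ng)=\int|\nabla\chi_n|^2(f^2+g^2)\to0 .
\end{equation}
Let $f_0=\Lambda Q+s_cQ$. Then $f_0\perp Q$, $\la f_0,VQ\ra=dP(Q)$ and $\la L_+f_0,f_0\ra=-s_c\alpha dP(Q)<0$. Choose the constants in
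$$
f_n=\chi_nf+t_nf_0+t_n'Q,\qquad g_n=\chi_ng+t_n''Q
$$
so that $f_n\perp\{Q,VQ\}$ and $g_n\perp Q$. They converge, and $t_n'\to0$ because $f\perp Q$. By \eqref{mode} and \eqref{ims},
$$
\mathcal H(f_n,g_n)\to(\lim t_n)^2\la L_+f_0,f_0\ra\le0 .
$$
Since $\lambda\le1$, Proposition \ref{gap} (ii) gives $\mathcal H(f_n,g_n)\ge\int_{r\le n}(1-\frac1m)w^2\dot k^2$, with $k=g/Q$. So $g$ is a multiple of $Q$, and \eqref{mode} gives $f=g=0$.

(iv) By Lemma \ref{gs}, condition \eqref{NR} implies $(\alpha+1)U\le N^2/4$. In its first case we use $\alpha\kappa=2-b<1$ and $\kappa<1$. For $\ell\ge1$, Hardy's inequality holds with constant $h^2+N-1=N^2/4$. Hence
$$
\mathcal H(\chi_nf,\chi_ng)\ge\int\big(\tfrac{N^2}4-(\alpha+1)U\big)r^{-2}\chi_n^2(f^2+g^2).
$$
By \eqref{ims}, $f$ and $g$ vanish for large $r$, and so they vanish identically.
\end{proof}

\section{Trapped solutions}

In this section we assume that there is no mode with $0<\lambda\le1$. If all functions are radial, we need this only for $\ell=0$. We write $F'$ for the real derivative of $F$, so that $F'(Q)v=V(v+\alpha\operatorname{Re}v)$.

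\begin{proposition}\label{lin}
There are $\eps_0,L>0$ with the following property. Let $|\theta'-1|\le\eps_0$ on $[0,T]$, and let $\Psi\in C([0,T];H^1)$ solve $i\Psi_t+\Delta\Psi+F'(e^{i\theta}Q)\Psi=G$. Then, uniformly in $T$ and $\theta$,
\begin{multline*}
\|\Psi\|_{S(T)}\lesssim\|\Psi(0)\|_{L^2}+\|G\|_{S'(T)}\\
+\|\la e^{-i\theta}\Psi,i\Lambda Q\ra\|_{L^2(0,T)}+\|B\Psi\|_{L^2((T-L)_+,T;L^2)} .
\end{multline*}
\end{proposition}
\begin{proof}
The map $\mathcal Mg=B^{-2}((W+V)g+\alpha V\operatorname{Re}g)$ is real linear and bounded on $L^2$. For $g\in L^2(\R;L^2)$ define
$$
\cT g(t)=i\int_0^\infty e^{-i\tau}\mathcal K(\tau)\mathcal Mg(t-\tau)\,d\tau .
$$

{\bf Step 1.} We show that
\begin{equation}\label{inv}
\|g\|_{L^2_{t,x}}\lesssim\|g-\cT g\|_{L^2_{t,x}}+\|\la g,iB^{-1}\Lambda Q\ra\|_{L^2_t}.
\end{equation}
Regard $g$ and $\bar g$ as independent components $g^\pm$, and take the Fourier transform in time. By Lemma \ref{Str} (ii), the symbol $\hat\cT(\lambda)$ is compact, is continuous in norm, and tends to zero at infinity. By Plancherel's theorem it suffices to prove \eqref{inv} at each frequency, uniformly. By compactness, this can fail only if some $\hat\cT(\lambda)$ has a nonzero fixed point $g^\pm=Bv^\pm$ with $\int(v^+-v^-)\Lambda Q=0$. We may take $\lambda\ge0$, by conjugation. The fixed point equation is
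$$
v^\pm=(H+1\mp\lambda\mp i0)^{-1}S^\pm,\qquad S^\pm=(W+V)v^\pm+\tfrac\alpha2V(v^++v^-)\in BL^2,
$$
where the limits exist in $B^{-1}L^2$. Hence $v^\pm\in H^1_{loc}$, and $(v^++v^-,v^+-v^-)$ solves \eqref{mode}.

Each spherical harmonic component is again a fixed point; consider one of them. The function $v^-$ decays exponentially, and so does $v^+$ if $\lambda<1$. If $\lambda\ge1$, we use variation of constants outside the support of $W$ for $(H+1-\lambda-i\epsilon)^{-1}S^+$, and let $\epsilon\downarrow0$. Up to exponentially decaying terms, the profile of $v^+$ is then $ar^{2-N-\ell}$ if $\lambda=1$, and the outgoing Hankel function $ar^{-h}H^{(1)}_{h+\ell}(\sqrt{\lambda-1}\,r)$ if $\lambda>1$. The numbers $\int(S^+\overline{v^+}+S^-\overline{v^-})$ and $\int S^-\overline{v^-}$ are real. So $\int S^+\overline{v^+}$ is real, and for $\lambda>1$ Green's formula gives $a=0$.

Thus the real and imaginary parts of each component are modes or vanish. By Theorem \ref{rig} (i), (ii) and our assumption, $\lambda=0$ and $v^\pm=\pm cQ$. As $\la Q,\Lambda Q\ra\ne0$, we get $c=0$. This proves \eqref{inv}.

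{\bf Step 2.} Let $g=1_{[0,T]}Be^{-i\theta}\Psi$, and let $\Psi_0$ solve $(i\partial_t-H)\Psi_0=G$ with $\Psi_0(0)=\Psi(0)$. On $[0,T]$,
$$
g(t)=e^{-i\theta(t)}B\Psi_0(t)+i\int_0^te^{-i(\theta(t)-\theta(t-\tau))}\mathcal K(\tau)\mathcal Mg(t-\tau)\,d\tau .
$$
The function $g-\cT g$ vanishes for $t<0$ and equals $-\cT g$ for $t>T$. For $t>T$ we split $g$ at the time $T-L$. Young's inequality gives, in the norm of $L^2_{t,x}$,
\begin{multline*}
\|g-\cT g\|\lesssim\|B\Psi_0\|+\|1_{t>T-L}\,g\|\\
+\|g\|\int_0^\infty\big(\min\{2,\eps_0\tau\}+1_{\tau>L}\big)\|\mathcal K(\tau)\|\,d\tau .
\end{multline*}
For small $\eps_0$ and large $L$, the last term is absorbed in \eqref{inv}. This bounds $\|B\Psi\|_{L^2_{t,x}}$, and Lemma \ref{Str} (iii) gives the rest.
\end{proof}

\begin{theorem}\label{AS}
Under the assumption of this section, there is $\eps_1>0$ such that every solution with $\sup_{t\ge0}D(u(t))\le\eps_1$ satisfies \eqref{SR}.
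\end{theorem}
\begin{proof}
{\bf Step 1. Modulation.} At $\omega=1$ we have $2\partial_\omega Q_\omega=\Lambda Q$, and $\la Q,\Lambda Q\ra\ne0$. The implicit function theorem gives $C^1$ functions $\theta(t),\omega(t)$ with
$$
u=e^{i\theta}(Q_\omega+v),\qquad\la v,Q_\omega\ra=\la v,i\partial_\omega Q_\omega\ra=0,\qquad|\omega-1|+\|v\|_{H^1}\lesssim\eps_1 .
$$
With $\mathcal N=F(Q_\omega+v)-F(Q_\omega)-F'(Q_\omega)v$, the equation becomes
$$
iv_t+\Delta v-\omega v+F'(Q_\omega)v=(\theta'-\omega)(Q_\omega+v)-i\omega'\partial_\omega Q_\omega-\mathcal N .
$$
Considering $|v|\le Q_\omega/2$ and $|v|\ge Q_\omega/2$ separately, we find
$$
(1+r)Q_\omega|\mathcal N|\lesssim B^2|v|^2+r^{-b}|v|^{\alpha+2}.
$$
Pair the equation with $iQ_\omega$ and with $\partial_\omega Q_\omega$, and use \eqref{alg} and the orthogonality conditions. We get
\begin{equation}\label{par}
\varrho:=|\theta'-\omega|+|\omega'|\lesssim\|Bv\|_{L^2}^2+\|v\|_X^{\alpha+2}.
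\end{equation}

We shall also use the following estimate. Suppose that $u_j=e^{i\theta}Q+O(\eps_1e^{-r/2})+\psi_j$ for $j=1,2$. By homogeneity, $|F'(a+a')-F'(a)|\le r^{-b}(\eta|a|^\alpha+C_\eta|a'|^\alpha)$ for every $\eta>0$. So \eqref{hold} gives
\begin{multline}\label{nl}
\|F(u_1)-F(u_2)-F'(e^{i\theta}Q)(u_1-u_2)\|_{S'(T)}\\
\lesssim\Big[\eta+C_\eta\Big(\eps_1^\alpha+\sum_j\|\psi_j\|_{L^pX}^\alpha\Big)\Big]\|u_1-u_2\|_{S(T)} .
\end{multline}
We fix $\eta$ small, and then take $\eps_1$ small.

{\bf Step 2. Convergence in $L^2$.} Put $\widetilde Q=e^{i\theta}Q_\omega$ and $\psi=u-\widetilde Q$. The $L^2$ norm of $i\psi_t+\Delta\psi+F(u)-F(\widetilde Q)$ is $O(\varrho)$. Also $|\la v,i\Lambda Q\ra|\lesssim\eps_1\|Bv\|_{L^2}$ and $\|B\psi(t)\|_{L^2}\lesssim\eps_1$. Recall that $q<\min\{p,\alpha+2\}$. Proposition \ref{lin}, \eqref{par} and \eqref{nl} give
$$
\|\psi\|_{S(T)}\lesssim\eps_1+\|\psi\|_{S(T)}^2+\|\psi\|_{S(T)}^q+\|\psi\|_{S(T)}^{1+\alpha q/p}.
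$$
By continuity in $T$, we get $\|\psi\|_{S(\infty)}+\|\psi\|_{L^pX}\lesssim\eps_1$. Hence $\varrho\in L^1\cap L^\infty$, and $\omega(t)$ has a limit $\omega_+$. Moreover $(i\partial_t-H)\psi\in S'(\infty)$, so $e^{itH}\psi(t)$ converges in $L^2$. The wave operators for $H$ and $-\Delta$ are unitary. Thus $e^{-it\Delta}\psi(t)$ converges in $L^2$ to some $\phi^+$, which lies in $H^1$ because $\psi$ is bounded there.

{\bf Step 3. Convergence in $H^1$.} For $0<\tau<\eps_1$ put $u_1=u(\cdot+\tau)$, $u_2=e^{i\tau\omega}u$ and $\Psi=u_1-u_2$. Then \eqref{nl} applies, and
$$
i\Psi_t+\Delta\Psi+F(u_1)-F(u_2)=\tau\omega'u_2 .
$$
The right side is $O(\tau)$ in $L^1_tL^2_x$. Furthermore,
$$
\Psi(t)=\psi(t+\tau)-e^{i\tau\omega(t)}\psi(t)+O\Big(e^{-r/2}\int_t^{t+\tau}\varrho\Big).
$$
In particular $B\Psi\in L^2_{t,x}$ on $[0,\infty)$. The orthogonality conditions at the times $t$ and $t+\tau$ give
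$$
|\la e^{-i\theta}\Psi,i\Lambda Q\ra|\lesssim\eps_1\|B\Psi(t)\|_{L^2}+\tau\|B\psi(t)\|_{L^2}+\tau\|B\psi(t+\tau)\|_{L^2}+\int_t^{t+\tau}\varrho .
$$
The last three terms are $O(\tau)$ in $L^2_t$. Apply Proposition \ref{lin}, absorb the small terms, and let $T\to\infty$. We obtain $\sup_t\|\Psi(t)\|_{L^2}\lesssim\|\Psi(0)\|_{L^2}+\tau$. So Lemma \ref{tight} applies to $u$, and the convergence of Step 2 holds in $H^1$.
\end{proof}

\section*{Appendix}

Let $N=2$ and $\alpha<2$, so that $\kappa<1$ and $b>2-\alpha$. We find $A\ge0$ for which the function \eqref{Phi} is nonnegative. With $\Theta=z-y$, it reads
$$
\Phi=\alpha-\frac32+\frac by+A\Big(\alpha(y-\kappa)-\frac{2\Theta}y-AU\Big)-\frac{\alpha\Theta-b}{2(b+\alpha y)} .
$$
By \eqref{ode}, $\dot\Theta=(2y+1)\Theta+y-(b+\alpha y)U$. If $U\le U_*$, then
\begin{equation}\label{Th}\tag{A}
\Theta\le\sup_{y'\ge y}\frac{bU_*+(\alpha U_*-1)y'}{2y'+1},
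\end{equation}
since otherwise $\Theta$ would be unbounded as $s\to\infty$. The fraction moves monotonically from $bU_*$ to $(\alpha U_*-1)/2$.

{\bf A.1.} Let $\frac32\le\alpha<2$. Take $A=0$ and $U_*=\frac{\alpha+2}2$. By \eqref{Phi}, it suffices to show that
$$
z\le2(\alpha-1)y+\Big(4-\frac2\alpha\Big)b .
$$
By \eqref{Th}, $z\le y+\Theta_*$ with $\Theta_*=\max\{bU_*,\frac14(\alpha^2+2\alpha-2)\}$. Average this bound and $z\le2y$, with weights $4-2\alpha$ and $2\alpha-3$. We get $z\le2(\alpha-1)y+2(2-\alpha)\Theta_*$. Finally,
$$
2(2-\alpha)\Theta_*\le b\max\{4-\alpha^2,\tfrac12(\alpha^2+2\alpha-2)\}\le\Big(4-\frac2\alpha\Big)b .
$$

{\bf A.2.} Let $1\le\alpha\le\frac32$. Put $\epsilon=\frac32-\alpha$, $A=\epsilon/3$ and $U_*=\frac{\alpha+2}2$.

For $y\le1$ we use $\Theta\le y$ and $AU\le1$, and obtain
$$
\Phi\ge\Big(\alpha-2+\frac by-A\alpha(1-y)\Big)+\Big(\frac b{b+\alpha}-3A\Big).
$$
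The first bracket is nonnegative, because $b/y\ge b+b(1-y)$ and $b\ge2-\alpha\ge A\alpha$. So is the second, because $\frac b{b+\alpha}\ge\frac{2-\alpha}2\ge\epsilon$.

For $y\ge1$, note that the fraction in \eqref{Th} is decreasing. So $\Theta\le\Theta_1=\frac13(bU_*+\alpha U_*-1)$. Since $A^2U\le\epsilon/12$,
$$
\Phi\ge A\alpha y+\frac ny-\epsilon\Big(\frac{13}{12}+\frac\alpha3\Big),\qquad n=b-2A\Theta_1-\frac12\Big(\Theta_1-\frac b\alpha\Big)_+ .
$$
The number $n$ increases with $b$. At $b=2-\alpha$ we have $\Theta_1=\frac{\alpha+1}3$ and $\Theta_1-\frac b\alpha\le\alpha-1$. Hence $n\ge\frac{5-3\alpha}2-\frac29\epsilon(\alpha+1)\ge\frac29\epsilon(8-\alpha)$, and
$$
\Phi\ge\epsilon\Big(\sqrt{\tfrac8{27}\alpha(8-\alpha)}-\frac{13}{12}-\frac\alpha3\Big).
$$
The bracket is concave, and it is positive at $\alpha=1$ and at $\alpha=\frac32$.

{\bf A.3.} Let $\alpha\le1$. Then $b>1$, and Lemma \ref{gs} allows $U_*=\alpha/2$. The fraction in \eqref{Th} is again decreasing, and $\alpha\Theta\le b$. Put $t=\sqrt\alpha$, $a=1-\alpha/2$ and $A=a/t$. Then $b\ge2a$, $A\alpha=at\le1$ and $A^2U\le a^2/2$. By \eqref{Th},
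$$
\frac by-\frac{2A\Theta}y\ge\frac{b+A(1-\alpha^2/2)}{y+1/2}.
$$
Also $A\alpha(y-\kappa)\ge at(y+\frac12)-\frac32at$, $\alpha-\frac32=\frac12-2a$ and $1-a^2\ge at^2$. The inequality between the arithmetic and geometric means now gives
$$
\Phi\ge a\Big[2\sqrt{1+2t-t^4/2}-\Big(2+\frac{3t}2-\frac{t^2}2\Big)\Big].
$$
The squares of the two terms differ by $2t-\frac14t^2+\frac32t^3-\frac94t^4$, which is positive for $0<t\le1$.

\begin{thebibliography}{99}
\bibitem{Be} M. Beceanu, \emph{A critical center-stable manifold for Schr\"odinger's equation in three dimensions}, Comm. Pure Appl. Math. 65 (2012).
\bibitem{Ca} L. Campos, \emph{Scattering of radial solutions to the inhomogeneous nonlinear Schr\"odinger equation}, arXiv:1905.02663.
\bibitem{CC1} L. Campos and M. Cardoso, \emph{Blow up and scattering criteria above the threshold for the focusing inhomogeneous nonlinear Schr\"odinger equation}, arXiv:2001.11613.
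\bibitem{CC2} L. Campos and M. Cardoso, \emph{A Virial-Morawetz approach to scattering for the non-radial inhomogeneous NLS}, arXiv:2104.11266.
\bibitem{CFM} L. Campos, L. G. Farah and J. Murphy, \emph{Threshold solutions for the $3d$ cubic INLS: the energy-subcritical case}, arXiv:2601.05341.
\bibitem{CM} L. Campos and J. Murphy, \emph{Threshold solutions for the intercritical inhomogeneous NLS}, SIAM J. Math. Anal. 55 (2023).
\bibitem{CFGM} M. Cardoso, L. G. Farah, C. M. Guzm\'an and J. Murphy, \emph{Scattering below the ground state for the intercritical non-radial inhomogeneous NLS}, arXiv:2007.06165.
\bibitem{CW} M.-F. Chen and F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{CHS} O. Costin, M. Huang and W. Schlag, \emph{On the spectral properties of $L_\pm$ in three dimensions}, arXiv:1107.0323.
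\bibitem{DK} V. D. Dinh and S. Keraani, \emph{Long time dynamics of non-radial solutions to inhomogeneous nonlinear Schr\"odinger equations}, arXiv:2105.04941.
\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3D radial focusing cubic NLS}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{EG} M. B. Erdo\u gan and W. R. Green, \emph{A weighted dispersive estimate for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 319 (2013).
\bibitem{Fa} L. G. Farah, \emph{Global well-posedness and blow-up on the energy space for the inhomogeneous nonlinear Schr\"odinger equation}, J. Evol. Equ. 16 (2016).
\bibitem{FG} L. G. Farah and C. M. Guzm\'an, \emph{Scattering for the radial focusing INLS equation in higher dimensions}, arXiv:1703.10988.
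\bibitem{Ge} F. Genoud, \emph{A uniqueness result for $\Delta u-\lambda u+V(|x|)u^p=0$ on $\R^2$}, Adv. Nonlinear Stud. 11 (2011).
\bibitem{GS} F. Genoud and C. A. Stuart, \emph{Schr\"odinger equations with a spatially decaying nonlinearity: existence and stability of standing waves}, Discrete Contin. Dyn. Syst. 21 (2008).
\bibitem{Kim} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.
\bibitem{KS} J. Krieger and W. Schlag, \emph{Stable manifolds for all monic supercritical focusing nonlinear Schr\"odinger equations in one dimension}, J. Amer. Math. Soc. 19 (2006).
\bibitem{MS} J. L. Marzuola and G. Simpson, \emph{Spectral analysis for matrix Hamiltonian operators}, arXiv:1003.2474.
\bibitem{MMZ} C. Miao, J. Murphy and J. Zheng, \emph{Scattering for the non-radial inhomogeneous NLS}, arXiv:1912.01318.
\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44 (2012).
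\bibitem{Pe} G. Perelman, \emph{On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri Poincar\'e 2 (2001).
\bibitem{Sc} W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimension two}, Comm. Math. Phys. 257 (2005).
\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007).
\bibitem{Ya} E. Yanagida, \emph{Uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 115 (1991).
\end{thebibliography}
\end{document}
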